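\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lsm}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Scattering by Galilean averaging]{Scattering for defocusing mass sub-critical NLS by Galilean averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Wu proved $L^2$-scattering for the defocusing nonlinear Schr\"odinger
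equation with power $\frac2d<p<\frac4d$ in two settings: for large data in
$\F H^s$ with $s$ close to $1$, under restrictions on $p$ when $d\ge9$, and
almost surely for randomized $L^2$ data. We give a short proof of both results.

We average the solution over Galilean boosts and estimate the pseudo-conformal
energy of the average by one Taylor expansion. No Littlewood--Paley theory,
fractional calculus, bilinear estimate or Morawetz estimate is used, and all $d$
and $p$ are treated at once. The argument removes the restrictions on $p$ and
works for every $s>\max\{\frac23,\frac2{p+2}\}$. In three dimensions this
replaces $s>\frac{14}{15}$ by $s\ge\frac34$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the large time behaviour of solutions
$u:\R\times\R^d\to\C$ to the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
\left\{\begin{aligned}
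&i\partial_tu+\tfrac12\Delta u=|u|^pu,\\
&u(0)=u_0\in L^2(\R^d).
\end{aligned}\right.
\end{equation}
Throughout, $d\ge1$ and $\frac2d<p<\frac4d$. The mass $\|u(t)\|_{L^2}^2$ is
conserved. The scaling $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ has
critical exponent $s_c=\frac d2-\frac2p<0$, so the equation is mass subcritical.
Each $u_0$ generates a global solution $u\in C(\R;L^2)$, unique in the usual
Strichartz class (Lemma~\ref{lem:gwp}), and \emph{the solution} always means
this one. We say that it \emph{scatters} if there are $u_\pm\in L^2$ with
\[
\lim_{t\to\pm\infty}\big\|u(t)-e^{\frac12it\Delta}u_\pm\big\|_{L^2}=0 .
\]
We write $\F H^s=\{f:\jb x^sf\in L^2\}$.

\subsection{Historical background}
The condition $p>\frac2d$ is necessary for scattering; see Barab \cite{Bar}.
Under this condition, Tsutsumi and Yajima \cite{TY} proved scattering for data in
$H^1\cap\F H^1$, and Hayashi and Ozawa \cite{HO} for data in $\F H^1$. Burq,
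Georgiev, Tzvetkov and Visciglia \cite{BGTV} obtained convergence in $H^1$ for
the former class. These results rest on the pseudo-conformal law of Ginibre and
Velo \cite{GV}, which needs $xu_0\in L^2$.

For fractional weights, wave operators and small data scattering were studied by
Ginibre, Ozawa and Velo \cite{GOV} and by Nakanishi and Ozawa \cite{NO}.
Scattering under an a priori weighted bound was proved by Killip, Masaki, Murphy
and Visan \cite{KMMV}; see also the recent work \cite{BFGV}. For random data, we
mention the almost sure scattering theorems of Burq and Thomann \cite{BT} and
Latocca \cite{Lat}, and Murphy's use of a physical space randomization in the
final state problem \cite{Mur}.

The work closest to ours is that of Shen and Wu \cite{SW}. They proved scattering
in the following three cases.
\begin{itemize}
\item $d=3$ and $u_0\in\F H^s$ with $s>\frac{14}{15}$ \cite[Theorem 1.1]{SW}.
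\item $u_0\in\F H^s$ with $s$ close enough to $1$, provided that
$p<\frac2{d-4}$ if $9\le d\le11$ and $p<\frac2{d-2}$ if $d\ge12$
\cite[Theorem 1.2]{SW}.
\item Almost surely, for a ``narrowed'' randomization of any $L^2$ function
\cite[Theorem 1.5]{SW}.
\end{itemize}
For the first two, they subtract a rough free wave and estimate the energy of the
remainder. This requires bilinear Strichartz estimates, an interaction Morawetz
estimate when $d=3$, and separate arguments for several ranges of $d$ and $p$.
Our purpose is to prove all three statements by simpler means. No result of
\cite{SW} is used.

\subsection{Main result I: fractional weighted scattering}

\begin{thm}\label{thm:weighted}
Let $d\ge1$, $\frac2d<p<\frac4d$, and
\[
s>s_0:=\max\Big\{\frac23,\frac2{p+2}\Big\}.
\]
For every $u_0\in\F H^s(\R^d)$, the solution of \eqref{eq:nls} belongs to
$L^{p+2}(\R\times\R^d)$ and scatters.
\end{thm}

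\begin{remark}
We always have $s_0<1$, and $s_0<\frac34$ when $d=3$. Thus
Theorem~\ref{thm:weighted} contains Theorems 1.1 and 1.2 of \cite{SW}. We do not
claim that $s_0$ is optimal.
\end{remark}

\subsection{The randomization}

\begin{defn}\label{defn:random}
Fix $a>\max\big\{\frac2{4-dp},\frac{4(p+2)}{dp}\big\}$. Let $\psi_j\ge0$ be
compactly supported measurable functions with $\sum_j\psi_j=1$ and
\begin{equation}\label{eq:narrow}
|\supp\psi_j|\le CR_j^{-ad},\qquad\text{where }R_j:=\sup_{x\in\supp\psi_j}\jb x .
\end{equation}
Let $g_j$ be independent centred complex Gaussian variables with bounded
variances on a probability space $\Omega$. For $f\in L^2(\R^d)$, put
\[
f^\omega=\sum_jg_j(\omega)\psi_jf .
\]
\end{defn}

Since $\sum_j\psi_j^2\le1$, the series converges in $L^2(\Omega;L^2)$. In
particular $f^\omega\in L^2$ almost surely. The randomization of
\cite[Definition 1.4]{SW} is a special case. There the $\psi_j$ are supported in
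the doubles of cubes of side $N^{-a}$ tiling the region $\jb x\sim N$, and
$a\ge\max\big\{\frac{2(d+4)}{d(4-dp)},\frac{5(p+2)}{dp}\big\}$.

\subsection{Main result II: almost sure scattering}

\begin{thm}\label{thm:random}
Let $d\ge1$, $\frac2d<p<\frac4d$, and $f\in L^2(\R^d)$. For almost every
$\omega$, the solution of \eqref{eq:nls} with $u_0=f^\omega$ belongs to
$L^{p+2}(\R\times\R^d)$ and scatters.
\end{thm}

\subsection{Main ideas}

\subsubsection{The scattering criterion}
A solution in $L^{p+2}_{t,x}$ scatters. As in \cite{TY}, we first find a weak
limit and then upgrade it. Our upgrade is a mass estimate that needs no weight
and no derivative. It therefore suffices to bound the potential energy.

\subsubsection{Galilean averaging}
Let $P_Nu$ be the Gaussian average of the Galilean boosts of $u$ with velocities
of size $1/N$. Its pseudo-conformal energy is finite, and is initially
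$O(N^{2-2s})$. Every boost of $u$ is again a solution, so the $L^2$ theory
controls its distance $\delta$ from $u$ on unit time intervals. The linear term
in the Taylor expansion of the nonlinearity about $P_Nu$ averages to zero. Hence
the leading error in the pseudo-conformal law is $N^2\delta^{2+\beta}$ per unit
time, where $\beta=\min\{1,p\}$.

We propagate the bound $\delta\lsm N^{-s}$. The error then stays below
$N^{2-2s}$ for a time of order $N^{\beta s}$. This is longer than $N^{2-2s}$
exactly when $s>s_0$. At time $t$ we may thus choose $N$ with $N^{2-2s}$ slightly
smaller than $t$, which makes $\|u(t)\|_{L^{p+2}}^{p+2}\lsm t^{-2}N^{2-2s}$
integrable.

Estimating the energy of a smoothed solution is the idea of the $I$-method of
Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, which Visan and Zhang
\cite{VZ} applied to non-algebraic powers. Our commutator estimate is modelled on
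that of Constantin, E and Titi \cite{CET} for Onsager's conjecture, in the Taylor
expansion form of \cite{FGSW}. Measuring fractional weights by Galilean
differences is in the spirit of the Besov norms of \cite{GOV}.

\subsubsection{The random problem}
Here the strategy is that of \cite{SW}. Narrow supports give weighted bounds for
the free wave, and both vector fields in the energy increment are placed on that
wave. We shorten the argument by using one linear estimate, together with the
criterion and the energy identity already at hand.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} lists the classical facts we need and defines $P_N$.
Section~\ref{sec:criterion} contains the criterion.
Theorems~\ref{thm:weighted} and~\ref{thm:random} are proved in
Sections~\ref{sec:weighted} and~\ref{sec:random}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation}
We write $F(z)=|z|^pz$, $S(t)=e^{\frac12it\Delta}$,
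$\|\cdot\|_b=\|\cdot\|_{L^b(\R^d)}$, and $\jb{f,g}=\mathrm{Re}\int f\bar g$. The
profile of the solution is $\phi(t):=S(-t)u(t)$. We fix the exponents
\[
r=p+2,\qquad \sigma=\frac{dp}{2r},\qquad q=\frac2\sigma,\qquad
\alpha=2-\frac{dp}2,\qquad \beta=\min\{1,p\},\qquad
\frac1m=\frac1q+\frac\alpha2 .
\]
They satisfy
\[
0<\alpha<1,\qquad \sigma=d\Big(\frac12-\frac1r\Big)<\frac2r\le s_0=\frac2{2+\beta},
\qquad \frac rq+\frac\alpha2=1,\qquad \frac1{q'}=\frac pq+\frac1m .
\]
In particular $q>r>2$. For an interval $I$, put
\[
\|g\|_{X(I)}=\|g\|_{L^\infty(I;L^2)}+\|g\|_{L^q(I;L^r)} .
\]
This norm dominates $\|g\|_{L^r(I\times\R^d)}$ when $|I|\le1$. Implicit constants
may depend on $d$, $p$ and $\|u_0\|_2$. Since $\overline{u(-t)}$ solves
\eqref{eq:nls} with datum $\overline{u_0}$, and the hypotheses of both theorems
are invariant under conjugation, we consider only $t\ge0$.

\subsection{Schr\"odinger equations}
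The next two lemmas are classical; see \cite[Chapters 2 and 4]{Caz}.

\begin{lem}[Dispersive and Strichartz estimates]\label{lem:str}
For $t>0$ we have
\begin{equation}\label{eq:disp}
\|S(t)g\|_r\lsm t^{-\sigma}\|g\|_{r'} .
\end{equation}
If $t_0\in I$ and $g\in C(I;L^2)$, then
\[
\|g\|_{X(I)}\lsm\|g(t_0)\|_2
+\|(i\partial_t+\tfrac12\Delta)g\|_{L^{q'}(I;L^{r'})} .
\]
\end{lem}

\begin{lem}[Tsutsumi \cite{Tsu}]\label{lem:gwp}
For $u_0\in L^2$, equation \eqref{eq:nls} has a unique solution in
$C(\R;L^2)\cap L^q_{\mathrm{loc}}(\R;L^r)$. It conserves mass, and
$\|u\|_{X(I)}\le C(d,p,\|u_0\|_2)$ for every interval $I$ of length one.
\end{lem}

We also use the Gagliardo--Nirenberg inequality \cite{Nir} in the form
\begin{equation}\label{eq:GN}
\|F(g)\|_r=\|g\|_{r(p+1)}^{p+1}\lsm\|\Delta g\|_r^{\kappa}\,\|g\|_2^{p+1-\kappa},
\qquad \kappa=\frac{\sigma+dp/2}{\sigma+2}\in(0,1).
\end{equation}

\begin{lem}[Stability]\label{lem:stab}
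Let $u$ and $\tilde u$ be solutions of equal mass, let $y=S(t)y_0$ with
$y_0\in L^2$, and put $g=\tilde u-u-y$. For $I=[t_0,t_0+1]$,
\[
\|g\|_{X(I)}\lsm\|g(t_0)\|_2+\|y\|_{L^m(I;L^r)} .
\]
\end{lem}

\begin{proof}
We have $(i\partial_t+\frac12\Delta)g=F(\tilde u)-F(u)$, which is bounded
pointwise by $C(|u|+|\tilde u|)^p|g+y|$. On $I'=[t',t'+\eta]\subset I$,
Lemmas~\ref{lem:str} and~\ref{lem:gwp} and H\"older's inequality give
\[
\|g\|_{X(I')}\lsm\|g(t')\|_2+\eta^{\alpha/2}\|g\|_{X(I')}+\|y\|_{L^m(I;L^r)} .
\]
Choose $\eta$ small, depending only on $d$, $p$ and the mass, and iterate.
\end{proof}

\subsection{Galilean averaging}
Put $J=S(t)xS(-t)=x+it\nabla$ and $|J|^2=S(t)|x|^2S(-t)$. For $h\in\R^d$, the
Galilean boost is $G_h=S(t)e^{ih\cdot x}S(-t)$, that is,
\[
G_hg(x)=e^{i(h\cdot x-t|h|^2/2)}g(x-th).
\]
It is an isometry of every Lebesgue space, and $F(G_hg)=G_hF(g)$. Hence $G_hu$ is
a solution with the same mass as $u$.

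Let $\mu$ be the standard Gaussian probability measure on $\R^d$. For $N\ge1$,
put $\chi_N(x)=e^{-|x|^2/(2N^2)}$ and $P_N=S(t)\chi_NS(-t)$. From
$\int e^{iz\cdot y}\dd\mu(z)=e^{-|y|^2/2}$ and its Laplacian in $y$, we obtain
\begin{equation}\label{eq:average}
P_N=\int G_{z/N}\dd\mu(z),\qquad
|J|^2P_N=N^2\int(d-|z|^2)\,(G_{z/N}-1)\dd\mu(z).
\end{equation}
The second formula also uses $\int(d-|z|^2)\dd\mu=0$. Thus $P_N$ is a contraction
on every Lebesgue space. It commutes with $J$ and with
$i\partial_t+\frac12\Delta$.

For $t>0$, the unitary map $Dg(y)=t^{d/2}e^{-it|y|^2/2}g(ty)$ is the
pseudo-conformal transform without inversion of time. By direct computation,
\begin{equation}\label{eq:D}
\begin{gathered}
DJ=i\nabla D,\qquad DG_hg=(Dg)(\cdot-h),\qquad DF(g)=t^{-dp/2}F(Dg),\\
D\big(i\partial_t+\tfrac12\Delta\big)=\big(i\partial_t+\tfrac1{2t^2}\Delta\big)D,
\qquad \|Dg\|_r^r=t^{dp/2}\|g\|_r^r .
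\end{gathered}
\end{equation}
In particular, $DP_ND^{-1}$ is convolution with a Gaussian.

\section{A general scattering criterion}\label{sec:criterion}

\begin{prop}\label{prop:criterion}
If the solution of \eqref{eq:nls} belongs to $L^r([0,\infty)\times\R^d)$, then
$\phi(t)$ converges in $L^2$ as $t\to+\infty$.
\end{prop}

\begin{proof}
Since $L^{r'}\subset H^{-1}$, the profile is locally absolutely continuous with
values in $H^{-1}$, and $\phi'=-iS(-t)F(u)$. For a Schwartz function $g$,
\eqref{eq:disp} gives
\[
|\jb{\phi',g}|\le\|u\|_r^{r-1}\|S(t)g\|_r\lsm_g\|u\|_r^r+t^{-dp/2}.
\]
This is integrable on $[1,\infty)$ because $dp>2$. By conservation of mass,
$\phi(t)$ converges weakly in $L^2$ to some $u_+$. It remains to show that
$\|u_+\|_2\ge\|u_0\|_2$.

Let $\Lambda_N=\chi_Ne^{\Delta/N^2}\chi_N$. This self-adjoint operator has a
kernel in the Schwartz class, so it is compact on $L^2$ and maps $H^{-1}$ to
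$H^1$. It tends strongly to the identity as $N\to\infty$. Moreover,
$S(t)\Lambda_NS(-t)=P_Ne^{\Delta/N^2}P_N$ is a contraction on $L^r$. Therefore
\[
\Big|\frac{\mathrm d}{\mathrm dt}\jb{\Lambda_N\phi,\phi}\Big|
=2\big|\jb{P_Ne^{\Delta/N^2}P_Nu,\,iF(u)}\big|\le2\|u\|_r^r .
\]
Integrating over $[T,\infty)$ and using the compactness of $\Lambda_N$, we get
\[
\jb{\Lambda_Nu_+,u_+}\ge\jb{\Lambda_N\phi(T),\phi(T)}-2\int_T^\infty\|u\|_r^r\dd t .
\]
Let $N\to\infty$ and then $T\to\infty$.
\end{proof}

\section{Scattering in fractional weighted space}\label{sec:weighted}

The potential part of the pseudo-conformal energy is
\[
V(t)=\frac2r\,t^2\|u(t)\|_r^r .
\]
Theorem~\ref{thm:weighted} reduces to the following bound.

\begin{prop}\label{prop:main}
Let $s_0<s<1$ and $u_0\in\F H^s$. There are $\gamma<1$ and $C>0$ such that
$V(t)\le Ct^\gamma$ for all $t\ge1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
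We may assume $s<1$. Then $\|u(t)\|_r^r\le C't^{\gamma-2}$ for $t\ge1$. Together
with Lemma~\ref{lem:gwp}, this gives $u\in L^r([0,\infty)\times\R^d)$, and
Proposition~\ref{prop:criterion} applies.
\end{proof}

The next two subsections assume only $u_0\in L^2$. Put $u_N=P_Nu$ and
\[
K_N=\frac12\|Ju_N\|_2^2,\qquad V_N=\frac2r\,t^2\|u_N\|_r^r\le V,\qquad
\E_N=K_N+V_N .
\]
We measure the distance between $u$ and its boosts in two ways:
\[
\delta_N(t)^2=\int(1-\chi_N^2)|\phi(t)|^2\dd x,\qquad
\rho_N(I)=\sup_{z\in\R^d}\frac{\|G_{z/N}u-u\|_{L^r(I\times\R^d)}}{\jb z}.
\]
Since $K_M=\frac12\int|x|^2\chi_M^2|\phi|^2\dd x$ and
$\partial_M(\chi_M^2)=2M^{-3}|x|^2\chi_M^2$, we have
\begin{equation}\label{eq:deltaK}
\delta_N(t)^2=4\int_N^\infty K_M(t)\,\frac{\mathrm dM}{M^3}.
\end{equation}

\subsection{Local estimate}

\begin{lem}\label{lem:local}
If $I=[t_0,t_0+1]$, then $\rho_N(I)+\sup_{t\in I}\delta_N(t)\lsm\delta_N(t_0)$.
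\end{lem}

\begin{proof}
We have $|e^{iz\cdot x/N}-1|^2\lsm\jb z^2(1-\chi_N^2)$. Lemma~\ref{lem:stab} with
$\tilde u=G_{z/N}u$ and $y=0$ gives
\[
\|G_{z/N}u-u\|_{X(I)}\lsm\|(e^{iz\cdot x/N}-1)\phi(t_0)\|_2\lsm\jb z\,\delta_N(t_0).
\]
This bounds $\rho_N(I)$. It also bounds $\delta_N(t)$ for $t\in I$, because
\[
\delta_N(t)^2\le2\int(1-\chi_N)|\phi(t)|^2\dd x
=\int\|G_{z/N}u(t)-u(t)\|_2^2\dd\mu(z).\qedhere
\]
\end{proof}

\subsection{Energy increment}

\begin{lem}\label{lem:energy}
For $t\ge0$,
\begin{equation}\label{eq:energy}
\E_N(t)=K_N(0)+\alpha\int_0^tV_N(\tau)\frac{\mathrm d\tau}\tau+\int_0^te_N(\tau)\dd\tau ,
\end{equation}
where the error satisfies, on every interval $I\subset[0,T]$ of length one,
\begin{equation}\label{eq:error}
\int_I|e_N|\dd t\lsm\big(N^2\rho_N(I)+T^2\big)\,\rho_N(I)^{1+\beta}.
\end{equation}
\end{lem}

\begin{proof}
$\bullet$ \emph{The identity.} The function $u_N$ solves
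\[
(i\partial_t+\tfrac12\Delta)u_N=F(u_N)+\mathcal R,\qquad
\mathcal R:=P_NF(u)-F(u_N).
\]
Put $W=Du_N$ and $Y=-\Delta W+2t^\alpha F(W)$. By \eqref{eq:D},
\[
\E_N=\frac12\|\nabla W\|_2^2+\frac2r\,t^\alpha\|W\|_r^r,\qquad
i\partial_tW=\frac{Y}{2t^2}+D\mathcal R .
\]
The functions $W$ and $DP_NF(u)$ are Gaussian convolutions of
$Du\in C((0,\infty);L^2)$ and of $DF(u)\in L^1_{\mathrm{loc}}((0,\infty);L^{r'})$.
Hence $W$ is locally absolutely continuous on $(0,\infty)$ with values in every
$H^k$, and we may differentiate $\E_N$. As $\jb{Y,iY}=0$, we obtain
$\E_N'=\frac\alpha tV_N+e_N$ with
\[
e_N=\jb{Y,-iD\mathcal R}=\jb{|J|^2u_N+2t^2F(u_N),\,-i\mathcal R}.
\]
Finally, $K_N$ is continuous at $t=0$, and
$V_N\lsm t^\alpha\|\chi_N\phi\|_{r'}^r\lsm_Nt^\alpha$ by \eqref{eq:disp}. So
\eqref{eq:energy} follows once \eqref{eq:error} is proved.

$\bullet$ \emph{The commutator.} Write $\rho=\rho_N(I)$ and $u^z=G_{z/N}u$. The
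real differential of $F$ satisfies
\[
|F'(\zeta_1)-F'(\zeta_2)|\lsm(|\zeta_1|+|\zeta_2|)^{p-\beta}|\zeta_1-\zeta_2|^\beta .
\]
Since $P_NF(u)=\int F(u^z)\dd\mu$ and $\int(u^z-u_N)\dd\mu=0$, we have
\[
\mathcal R=\int\Big[F(u^z)-F(u_N)-F'(u_N)(u^z-u_N)\Big]\dd\mu(z).
\]
Consequently,
\[
|\mathcal R|\lsm\int(|u^z|+|u_N|)^{p-\beta}|u^z-u_N|^{1+\beta}\dd\mu(z).
\]
In $L^r(I\times\R^d)$, the norms of $u^z$ and $u_N$ are $O(1)$ by
Lemma~\ref{lem:gwp}, and the norm of $u^z-u_N$ is $O(\jb z\rho)$ by
\eqref{eq:average}. H\"older's inequality with $\frac1{r'}=\frac{p+1}r$ yields
\begin{equation}\label{eq:R}
\|\mathcal R\|_{L^{r'}(I\times\R^d)}\lsm\rho^{1+\beta}.
\end{equation}

$\bullet$ \emph{The other factor.} By \eqref{eq:average},
$\||J|^2u_N\|_{L^r(I\times\R^d)}\lsm N^2\rho$. Apply \eqref{eq:GN} to
$g=e^{-i|x|^2/(2t)}u_N$, for which $|\Delta g|=t^{-2}\big||J|^2u_N\big|$. Since
$\kappa<1$, this gives $t^2\|F(u_N)\|_r\lsm\||J|^2u_N\|_r+t^2$. Hence
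\[
\big\||J|^2u_N+2t^2F(u_N)\big\|_{L^r(I\times\R^d)}\lsm N^2\rho+T^2 .
\]
Together with \eqref{eq:R}, this proves \eqref{eq:error}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
Since $s>\frac2{2+\beta}\ge\frac23$ and $\alpha<1$, we can fix $\nu$ with
\begin{equation}\label{eq:nu}
2-2s<\nu<\min\Big\{\beta s,\ 1-\frac s2,\ \frac{2-2s}\alpha\Big\}.
\end{equation}
Then $\gamma:=(2-2s)/\nu$ lies in $(\alpha,1)$. For constants $A,N_0\ge1$ to be
chosen, put
\[
N(t)=N_0\max\{1,t\}^{1/\nu},\qquad
B(t)=\alpha\int_0^tV(\tau)\frac{\mathrm d\tau}\tau .
\]
Note that $N(t)^{2-2s}=N_0^{2-2s}t^\gamma$ for $t\ge1$, and that $B(1)\lsm1$ by
Lemma~\ref{lem:gwp}. In this proof, constants may also depend on $s$, $\nu$ and
$\|\jb x^su_0\|_2$, but never on $A$, $N_0$ or the integer $n$ below. The weighted
assumption gives
\begin{equation}\label{eq:data}
K_N(0)\lsm N^{2-2s},\qquad \delta_N(0)\lsm N^{-s}.
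\end{equation}
We prove by induction on $n=0,1,2,\dots$ that
\begin{equation}\label{eq:ind}
\delta_N(n)\le AN^{-s}\qquad\text{for all }N\ge N(n).
\end{equation}
For $n=0$ this follows from \eqref{eq:data} if $A$ is large. Let $n\ge1$, and
assume \eqref{eq:ind} at the times $0,\dots,n-1$.

$\bullet$ \textbf{Step 1: the error is harmless.} Let $1\le t\le n$ and
$N\ge N(t)$, so that $t\le N^\nu$. Cover $[0,t]$ by the intervals $I_j=[j,j+1]$
with integers $0\le j<t$. There are at most $2N^\nu$ of them, and they lie in
$[0,2N^\nu]$. Since $N\ge N(j)$, Lemma~\ref{lem:local} and the induction
hypothesis give
\begin{equation}\label{eq:small}
\rho_N(I_j)+\delta_N(t)\lsm AN^{-s}.
\end{equation}
By \eqref{eq:error} and $2\nu<2-s$,
\[
\int_0^t|e_N|\dd\tau\lsm N^\nu\big(AN^{2-s}+N^{2\nu}\big)(AN^{-s})^{1+\beta}
\lsm A^{2+\beta}N^{\nu-\beta s}N^{2-2s}.
\]
As $\nu<\beta s$ and $\sigma<s$, we may choose $N_0=N_0(A)$ so large that
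\begin{equation}\label{eq:N0}
A^{2+\beta}N_0^{\nu-\beta s}\le1,\qquad AN_0^{\sigma-s}\le1 .
\end{equation}
Then \eqref{eq:energy}, \eqref{eq:data} and $V_N\le V$ imply
\begin{equation}\label{eq:step1}
K_N(t)+V_N(t)\le B(t)+CN^{2-2s}\qquad\text{for }1\le t\le n,\ N\ge N(t).
\end{equation}

$\bullet$ \textbf{Step 2: the potential energy.} Let $1\le t\le n$ and $N=N(t)$.
Split $\R^d$ into $E_0=\{|x|\le2N\}$ and $E_k=\{2^kN<|x|\le2^{k+1}N\}$, $k\ge1$.
On $E_k$ we have $(1-\chi_N)^2\lsm1-\chi_{2^kN}^2$, and
$|E_k|^{\frac1{r'}-\frac12}\lsm(2^kN)^\sigma$. By \eqref{eq:disp}, H\"older's
inequality, \eqref{eq:small} at the scales $2^kN$, and \eqref{eq:N0},
\begin{align*}
t^\sigma\|u(t)-u_N(t)\|_r&\lsm\|(1-\chi_N)\phi(t)\|_{r'}\\
&\lsm\sum_{k\ge0}(2^kN)^\sigma\delta_{2^kN}(t)\lsm AN^{\sigma-s}\le1 .
\end{align*}
Fix $\lambda>1$ with $\lambda\alpha<\gamma$. Using
$(b+c)^r\le\lambda b^r+C_\lambda c^r$, the relation $2-\sigma r=\alpha<\gamma$,
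and \eqref{eq:step1}, we find
\begin{equation}\label{eq:step2}
V(t)\le\lambda V_N(t)+Ct^\alpha\le\lambda B(t)+CN_0^{2-2s}t^\gamma .
\end{equation}
Since $B'=\alpha V/t$, it follows that
$(t^{-\lambda\alpha}B)'\lsm N_0^{2-2s}t^{\gamma-\lambda\alpha-1}$ almost
everywhere on $[1,n]$. Integrating and returning to \eqref{eq:step2}, we obtain
\begin{equation}\label{eq:BV}
B(t)+V(t)\lsm N_0^{2-2s}t^\gamma=N(t)^{2-2s}\qquad\text{for }1\le t\le n .
\end{equation}

$\bullet$ \textbf{Step 3: closing the induction.} By \eqref{eq:step1} and
\eqref{eq:BV}, we have $K_M(n)\lsm M^{2-2s}$ for all $M\ge N(n)$. Now
\eqref{eq:deltaK} gives $\delta_N(n)\le C_1N^{-s}$ for $N\ge N(n)$, where $C_1$
is independent of $A$, $N_0$ and $n$. Choose $A\ge C_1$ large enough for the case
$n=0$, and then choose $N_0$ by \eqref{eq:N0}. The induction closes. Hence
\eqref{eq:BV} holds for all $t\ge1$, which proves the proposition. \qed

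\section{Almost sure scattering}\label{sec:random}

In this section $v=S(t)u_0$ and $w=u-v$. The functions $Jv$ and $|J|^2v$ are
understood as distributions.

\subsection{Almost sure Strichartz estimate}

\begin{lem}\label{lem:random}
Let $u_0=f^\omega$. Almost surely, $t^{\frac1{2a}}Jv$ and $t^{\frac1a}|J|^2v$
belong to $L^q((0,\infty);L^r)$.
\end{lem}

\begin{proof}
Suppose that $g\in L^2$ is supported in a set of measure at most $\ell^d$, and
let $0\le\theta<\sigma$. Then
\begin{equation}\label{eq:gain}
\|t^{\theta/2}S(t)g\|_{L^q((0,\infty);L^r)}\lsm_\theta\ell^\theta\|g\|_2 .
\end{equation}
Indeed, on $(0,\ell^2)$ this is the Strichartz estimate. On $(\ell^2,\infty)$,
\eqref{eq:disp} and H\"older's inequality give
$\|S(t)g\|_r\lsm(\ell/t)^\sigma\|g\|_2$, while
$\|t^{\theta/2-\sigma}\|_{L^q(\ell^2,\infty)}=C_\theta\ell^{\theta-\sigma}$.

Let $Q(x)$ be a coordinate $x_l$ or $|x|^2$, and let $k\in\{1,2\}$ be its degree.
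Definition~\ref{defn:random} ensures that $k/a<\sigma$. By \eqref{eq:narrow} and
\eqref{eq:gain} with $\theta=k/a$ and $\ell\sim R_j^{-a}$, the functions
$b_j=t^{\frac k{2a}}S(t)(Q\psi_jf)$ satisfy
\[
\|b_j\|_{L^q_tL^r_x}\lsm R_j^{-k}\|Q\psi_jf\|_2\le\|\psi_jf\|_2 .
\]
We use the Gaussian moment bound
$\|\sum_jc_jg_j\|_{L^q(\Omega)}\lsm\|c_j\|_{\ell^2}$ and, twice, Minkowski's
inequality with $q\ge r\ge2$. For any finite set of indices, they give
\[
\Big\|\sum_jg_jb_j\Big\|_{L^q_\omega L^q_tL^r_x}
\lsm\|b_j\|_{L^q_tL^r_x\ell^2_j}\le\|b_j\|_{\ell^2_jL^q_tL^r_x}
\lsm\Big(\sum_j\|\psi_jf\|_2^2\Big)^{1/2}.
\]
As $\sum_j\|\psi_jf\|_2^2\le\|f\|_2^2$, the series $\sum_jg_jb_j$ converges in
$L^q_\omega L^q_tL^r_x$. Along a subsequence, the partial sums of $f^\omega$
converge almost surely in $L^2$. The limit of $\sum_jg_jb_j$ is therefore the
distribution $t^{\frac k{2a}}S(t)(Qf^\omega)=t^{\frac k{2a}}Q(J)v$.
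\end{proof}

\subsection{Reduction to the deterministic problem}

\begin{prop}\label{prop:det}
Let $u_0\in L^2$. Suppose that $t^\theta Jv\in L^q((0,\infty);L^r)$ for some
$0\le\theta<\frac\alpha2$, and that $|J|^2v\in L^q((1,\infty);L^r)$. For every
$\gamma\in(\alpha,1)$ there is $C>0$ such that $V(t)\le Ct^\gamma$ for all
$t\ge2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Definition~\ref{defn:random} gives $\frac1{2a}<\frac\alpha2$. By
Lemma~\ref{lem:random}, Proposition~\ref{prop:det} applies almost surely. With
Lemma~\ref{lem:gwp}, it gives $u\in L^r([0,\infty)\times\R^d)$, and
Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:det}}
Constants in this proof may depend on $u_0$, $\theta$ and $\gamma$, but not on
$N$ or $h$.

$\bullet$ \textbf{Step 1: bounded time intervals.} By \eqref{eq:D} and the usual
estimate for differences in $W^{1,r}$, we have $\|G_hv-v\|_r\le|h|\,\|Jv\|_r$ for
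almost every $t>0$. Since $t^{-\theta}\in L^{2/\alpha}(0,T)$, H\"older's
inequality gives $Jv\in L^m((0,T);L^r)$ for every $T$. Apply Lemma~\ref{lem:stab}
on successive unit intervals with $\tilde u=G_hu$ and $y=G_hv-v$. As $w(0)=0$, we
get
\[
\|G_hw-w\|_{X([0,T])}\le C_T|h| .
\]
Dividing by $|h|$ and applying Fatou's lemma to $S(-t)(G_hw-w)$ as $h\to0$, we
see that $Jw(t)\in L^2$ for every $t\ge0$. Moreover, $Jv\in L^q((1,T);L^r)$, so
$\rho_N(I)\le C_T/N$ for every unit interval $I\subset[1,T]$. By
\eqref{eq:error},
\begin{equation}\label{eq:vanish}
\lim_{N\to\infty}\int_1^T|e_N|\dd t=0\qquad\text{for every }T>1 .
\end{equation}

$\bullet$ \textbf{Step 2: the energy estimate.} Choose $t_1\in(1,2)$ with
$u(t_1)\in L^r$. Expand
\[
K_N=\tfrac12\|JP_Nv\|_2^2+\tfrac12\|JP_Nw\|_2^2+c_N,\qquad
c_N(t):=\jb{\phi(t)-u_0,\,|x|^2\chi_N^2u_0}.
\]
The first term does not depend on time. Put $b(t)=\||J|^2v(t)\|_r$. For
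$t\ge t_1$, Duhamel's formula and the contractivity of $P_N$ give
\[
|c_N(t)-c_N(t_1)|=\Big|\int_{t_1}^t\jb{iF(u),\,P_N^2|J|^2v}\dd\tau\Big|
\le\int_{t_1}^t\|u\|_r^{r-1}b\dd\tau .
\]
Subtract the identities \eqref{eq:energy} at the times $t$ and $t_1$, and let
$N\to\infty$. We have $V(t)\le\liminf_NV_N(t)$, because $u_N(t)\to u(t)$ in
$L^2$. Using also \eqref{eq:vanish}, we obtain
\[
V(t)\le\tfrac12\|Jw(t_1)\|_2^2+V(t_1)+\alpha\int_{t_1}^tV\frac{\mathrm d\tau}\tau
+\int_{t_1}^t\|u\|_r^{r-1}b\dd\tau .
\]
By Young's and H\"older's inequalities,
\begin{gather*}
\|u\|_r^{r-1}b\le(\gamma-\alpha)\frac V\tau+C\tau^{1-r}b^r,\\
\int_1^\infty\tau^{1-r}b^r\dd\tau
\le\|\tau^{1-r}\|_{L^{2/\alpha}(1,\infty)}\|b\|_{L^q(1,\infty)}^r<\infty .
\end{gather*}
Thus $V(t)\le C+\gamma\int_{t_1}^tV(\tau)\,\tau^{-1}\dd\tau$ for $t\ge t_1$. Since
$V$ is locally integrable, Gronwall's inequality yields $V(t)\le Ct^\gamma$. \qed

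\begin{thebibliography}{99}

\bibitem{Bar} J. E. Barab, \emph{Nonexistence of asymptotically free solutions
for a nonlinear Schr\"odinger equation}, J. Math. Phys. 25 (1984), 3270--3273.

\bibitem{BFGV} J. Bellazzini, L. Forcella, V. Georgiev and N. Visciglia,
\emph{Pseudoconformal characterizations of scattering in weighted Sobolev spaces
for non-scaling-invariant mass-subcritical NLS}, arXiv:2611.14390.

\bibitem{BGTV} N. Burq, V. Georgiev, N. Tzvetkov and N. Visciglia,
\emph{$H^1$ scattering for mass-subcritical NLS with short-range nonlinearity
and initial data in $\Sigma$}, arXiv:2111.07802.

\bibitem{BT} N. Burq and L. Thomann, \emph{Almost sure scattering for the one
dimensional nonlinear Schr\"odinger equation}, Mem. Amer. Math. Soc. 296 (2024),
no. 1480.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant
Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

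\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
\emph{Almost conservation laws and global rough solutions to a nonlinear
Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on
the energy conservation for solutions of Euler's equation}, Comm. Math. Phys.
165 (1994), 207--209.

\bibitem{FGSW} E. Feireisl, P. Gwiazda, A. \'Swierczewska-Gwiazda and
E. Wiedemann, \emph{Regularity and energy conservation for the compressible
Euler equations}, Arch. Ration. Mech. Anal. 223 (2017), 1375--1395.

\bibitem{GOV} J. Ginibre, T. Ozawa and G. Velo, \emph{On the existence of the
wave operators for a class of nonlinear Schr\"odinger equations}, Ann. Inst.
H. Poincar\'e Phys. Th\'eor. 60 (1994), 211--239.

\bibitem{GV} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger
equations. II. Scattering theory, general case}, J. Funct. Anal. 32 (1979),
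33--71.

\bibitem{HO} N. Hayashi and T. Ozawa, \emph{Scattering theory in the weighted
$L^2(\R^n)$ spaces for some Schr\"odinger equations}, Ann. Inst. H. Poincar\'e
Phys. Th\'eor. 48 (1988), 17--37.

\bibitem{KMMV} R. Killip, S. Masaki, J. Murphy and M. Visan, \emph{Large data
mass-subcritical NLS: critical weighted bounds imply scattering}, NoDEA 24
(2017), no. 4; arXiv:1606.01512.

\bibitem{Lat} M. Latocca, \emph{Almost sure scattering at mass regularity for
radial Schr\"odinger equations}, Nonlinearity 35 (2022).

\bibitem{Mur} J. Murphy, \emph{Random data final-state problem for the
mass-subcritical NLS in $L^2$}, Proc. Amer. Math. Soc. 147 (2019), 339--350.

\bibitem{NO} K. Nakanishi and T. Ozawa, \emph{Remarks on scattering for nonlinear
Schr\"odinger equations}, NoDEA 9 (2002), 45--68.

\bibitem{Nir} L. Nirenberg, \emph{On elliptic partial differential equations},
Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

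\bibitem{SW} J. Shen and Y. Wu, \emph{Scattering for defocusing mass sub-critical
NLS}, arXiv:2310.14688.

\bibitem{Tsu} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger
equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987), 115--125.

\bibitem{TY} Y. Tsutsumi and K. Yajima, \emph{The asymptotic behavior of
nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. (N.S.) 11 (1984),
186--188.

\bibitem{VZ} M. Visan and X. Zhang, \emph{Global well-posedness and scattering
for a class of nonlinear Schr\"odinger equations below the energy space},
Differential Integral Equations 22 (2009), 99--124.

\end{thebibliography}
\end{document}
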